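# Fermions in Tilted 3D Optical Lattices: Antiferromagnetism at Any Entropy per Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harmonically trapped lattice fermions are expected to order antiferromagnetically only below an entropy per particle $S/N\approx0.65k_B$. We remove this limit without reshaping the trap or discarding atoms. A uniform tilt and a weak lattice modulation reduce the strongly repulsive Hubbard model to a $t$-$J$ model with adjustable hopping, and we prove that its antiferromagnet is self-bound when the hopping is below $J/8$. Adiabatic expansion then gathers almost all atoms into the antiferromagnet, *at any fixed $S/N$*, while a thin vapor carries the entropy. With the hopping finally switched off, we prove spontaneous Néel order in the trap and determine the critical entropy up to a vanishing error. It diverges as $\frac32k_B\ln(J/E_t)$ when the trap energy $E_t$ goes to zero.

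**Introduction:** An atomic gas in an optical lattice is thermally isolated, so its entropy decides which phases it can reach. For the 3D Hubbard model, Paiva *et al.* [1] combined quantum Monte Carlo with the local density approximation (LDA). They found that a harmonic trap supports an antiferromagnetic (AF) center up to $S/N\approx0.65k_B$, compared with $0.4k_B$ in a uniform system. Cluster calculations give the same threshold [2].

Later schemes use dimples, barriers or compensating beams to move entropy into a reservoir [3], and engineered potentials have brought experiments into the AF regime [4,5]. Such schemes can tolerate more entropy. However, the cold region must be defined by a tailored potential, and the predictions rest on numerical or approximate equations of state. Rigorous results concern untrapped systems: Néel order is proved for the Heisenberg model [6,7] and, recently, for the ground state of the strongly coupled 3D Hubbard model [8].

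In this Letter we let the antiferromagnet confine itself. We show that once hopping is weak compared with superexchange, opening a harmonic trap condenses an AF droplet, much as expansion condenses vapor in a cloud chamber. The critical entropy then has no upper bound, and at any fixed $S/N$ the condensed fraction tends to one.

Several ingredients are known. A tilt suppresses hopping but preserves superexchange [9], and driving makes the two independently tunable [10]. Phase separation in the $t$-$J$ model goes back to Ref. [11], and self-bound or self-evaporating liquids have been proposed for bosons [12]. Our contributions are the cooling protocol, its critical entropy, and the proofs.

**Model and methods:** We set $k_B=\hbar=1$ and consider, on the cubic lattice,

$$
\mathcal H(\tau)=-\sum_{\mathbf r,i,\alpha}t_i(1+2\eta_i\cos F_i\tau)\big(c^\dagger_{\mathbf r+\hat{\mathbf e}_i,\alpha}c_{\mathbf r\alpha}+{\rm h.c.}\big)+U\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow}+\sum_{\mathbf r}(V_t\mathbf r^2+\mathbf F\cdot\mathbf r)n_{\mathbf r}.\tag{1}
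$$

Here $\tau$ is time, $\alpha$ is spin, and the uniform force satisfies $0<F_1<F_2<F_3<U/2$. We choose the lattice depths and modulation amplitudes so that $J=4t_i^2U/(U^2-F_i^2)$ and $\tilde t=\eta_it_i$ do not depend on the axis $i$. At strong coupling, a gas without double occupancy is governed in the rotating frame by

$$
H=-\tilde t\sum_{\langle\mathbf{rr}'\rangle\alpha}(c^\dagger_{\mathbf r\alpha}c_{\mathbf r'\alpha}+{\rm h.c.})+J\sum_{\langle\mathbf{rr}'\rangle}\Big(\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}-\frac{n_{\mathbf r}n_{\mathbf r'}}4\Big)+V_t\sum_{\mathbf r}\mathbf r^2n_{\mathbf r},\tag{2}
$$

projected onto $n_{\mathbf r}\le1$ (see supplement). Our theorems concern Eq. (2). Each of its exchange terms is $-J$ times a singlet projector, and so is nonpositive.

As in Ref. [1], the trap energy is $E_t=V_t(3N/8\pi)^{2/3}$. We take $N\to\infty$ at fixed $E_t$ and $\sigma=S/N>0$.

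Let $M=\sum_{\mathbf r}(-1)^{r_1+r_2+r_3}S^z_{\mathbf r}$. The *isentropic state* in a staggered field $h\ge0$ minimizes $\langle H-hM\rangle$ among $N$-atom states of entropy at least $\sigma N$. This is the Gibbs state of entropy $\sigma N$, or a mixture of ground states if those already hold that entropy. The spontaneous staggered magnetization per atom is

$$m=\lim_{h\downarrow0}\liminf_{N\to\infty}\langle M\rangle/N.$$

**Half-filling:** With one atom per site and no trap, Eq. (2) is the Heisenberg antiferromagnet. Write its ground-state energy per site in the field $h$ as $-\Delta(h)$, including the constant $-3J/4$, and set $\Delta=\Delta(0)$. The Néel trial state and Anderson's bound [13] give

$$3J/2\le\Delta\le7J/4.$$

The function $\Delta(h)$ is convex, and the ground-state order parameter $m_0=\Delta'(0^+)$ is positive [7,14].

The key fact is that this state is self-bound. Let $B=\sum_{\langle\mathbf{rr}'\rangle}(n_{\mathbf r}-n_{\mathbf r'})^2$ count the bonds joining an atom to an empty site.

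**Lemma 1.** *For every $N$,*

$$H-hM\ \ge\ -\Delta(h)N+(J/8-|\tilde t|)B.\tag{3}$$

*Proof.* The trap term is nonnegative. Hopping on a bond has norm $|\tilde t|$ and acts only if exactly one end is occupied, so the hopping term is at least $-|\tilde t|B$. Also

$$-\tfrac14\sum n_{\mathbf r}n_{\mathbf r'}=\tfrac18B-\tfrac34N.$$

It remains to show that $H_S=J\sum\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}-\frac34JN-hM$ is at least $-\Delta(h)|A|$ when the occupied set is $A$.

Place $A$ in a large torus of even side $L$, with three states per site, and rotate one sublattice by $\pi$ about the $y$ axis. Each bond becomes $-J[S^xS^x+S^zS^z+(iS^y)(iS^y)]$, the field becomes uniform, and all these matrices are real. Thus $H_S$ is reflection positive, and the chessboard estimate [15] applies. It bounds the weight of an occupation pattern by the geometric mean, over sites, of the weights obtained by repeating that site's occupation everywhere. The empty lattice has weight 1, so

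$${\rm Tr}_A\,e^{-\beta H_S}\le\big({\rm Tr}_{\rm full}\,e^{-\beta H_S}\big)^{|A|/L^3}.$$

Let $\beta=1/T\to\infty$ and then $L\to\infty$. ∎

A surface-energy bound of this type is known for the Falicov-Kimball model [16].

**Away from half-filling:** For $\tilde t=0$ we can also control the equation of state. Let $p(T,\mu,h)$ be the homogeneous pressure, and let $\rho$ be the density at $h=0$. The next two lemmas are proved in the supplement.

**Lemma 2.** *Let $\tilde t=0$. There are $T_0>0$ and a continuous function $\mu_c(T)=-\Delta+O(T)$ on $[0,T_0]$ such that, uniformly in $\mu$:*

*(a) For $\mu>\mu_c$, $\rho=1-O(T/J)$ and $p(T,\mu,h)\ge p(T,\mu,0)+h/10$.*

*(b) For $\mu<\mu_c$, $T>0$ and $h=0$, both $\rho$ and $\beta p$ equal $2e^{\beta\mu}[1+O(e^{-\beta J/4})]$. The exchange energy per site is $O(J\rho e^{-\beta J/4})$.*

A nearly ideal vapor therefore condenses directly into a Néel state. Related first-order transitions occur in diluted classical magnets [17].

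In the trap, the LDA is exact as $N\to\infty$. Define $\nu=NV_t^{3/2}=(8\pi/3)E_t^{3/2}$ and $P(T,\mu,h)=\int d^3u\,p(T,\mu-u^2,h)$.

**Lemma 3.** *For $\tilde t=0$, $\langle H-hM\rangle/N$ in the isentropic state tends to*

$$\mathcal E(h)=\max_{T\ge0,\ \mu}\big[\mu+T\sigma-P(T,\mu,h)/\nu\big],\tag{4}$$

*and $m=-\mathcal E'(0^+)$.*

**Cooling:** The protocol has three steps.

1. Load the gas at large $U$ without double occupancy, freeze the lattice, and apply the tilt.
2. Restore the tunneling, modulate so that $0<|\tilde t|<J/8$, and slowly lower $E_t$.
3. Slowly turn off the modulation.

The first step need not be adiabatic, since the results hold for any final $\sigma$.

To describe the state after step 2, let $C_{nn}=-(3N)^{-1}\sum_{\langle\mathbf{rr}'\rangle}\langle\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}\rangle$, and let $C^0_{nn}$ be its value in the Heisenberg ground state. Define

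$$\delta(\sigma)=\min_{0<x\le1}\Big[x\Delta(h)+E_t\big(2+xe^{\sigma/x}\big)^{2/3}\Big].\tag{5}$$

**Theorem 1.** *For $|\tilde t|<J/8$ and all $\sigma,E_t>0$, the isentropic state satisfies, as $N\to\infty$,*

$$\frac{\langle B\rangle}N\le\frac{\delta(\sigma)}{J/8-|\tilde t|},\qquad T\le\frac{\delta(2\sigma)}\sigma,$$

$$C_{nn}\ge C_{nn}^0-\frac{\delta(\sigma)}{3J}\quad(h=0),\qquad\frac{\langle M\rangle}N\ge m_0-\frac{\delta(\sigma)}h\quad(h>0).$$

*Moreover, $\delta\to0$ as $E_t\to0$ whenever $\sigma=o(\ln(J/E_t))$.*

Thus expansion at any fixed entropy drives the temperature to zero. Almost every atom acquires six neighbors, and the magnetism per atom of the *whole cloud* reaches that of the Heisenberg ground state.

*Proof.* We build a trial state. Put $(1-x)N$ atoms in the Heisenberg ground state of a central ball. Place the remaining atoms, with random positions and spins, on the next $K=xN\max(1,e^{\sigma/x}/2)$ sites. The entropy is

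$$\ln\Big[2^{xN}\binom K{xN}\Big]\ge xN\ln\frac{2K}{xN}\ge\sigma N.$$

Hopping has zero expectation, because the state is diagonal in the occupations. The ball contributes $-\Delta(h)(1-x)N+o(N)$, and all other exchange terms are nonpositive. A ball of $wN$ sites has $V_t\mathbf r^2\le E_t(2w)^{2/3}+o(1)$, and here $2w\le2+xe^{\sigma/x}$. Hence the isentropic state obeys

$$\langle H-hM\rangle/N\le-\Delta(h)+\delta(\sigma)+o(1).\tag{6}$$

Each bound follows by combining Eq. (6) with Lemma 1.

- For $B$, use Eq. (3).
- For $C_{nn}$, use $H\ge H_S$ at $h=0$.
- For $M$, use $H\ge-\Delta N$ and $\Delta(h)-\Delta\ge m_0h$.
- For $T$, note that the energy per atom is convex in $\sigma$ with slope $T$. It rises by at most $\delta(2\sigma)$ between $\sigma$ and $2\sigma$.

Finally, $x=\sigma/\ln(J/E_t)$ gives

$$\delta\le\frac{\sigma\Delta(h)}{\ln(J/E_t)}+E_t(2+J/E_t)^{2/3}\to0.\qquad∎$$

In Theorem 1 the field is removed after $E_t\to0$. After step 3 we can remove it at *fixed* $E_t$ and locate the transition. Define

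$$\sigma_c=y_c+\frac52,\qquad y_c^{3/2}e^{y_c}=\frac{3\sqrt\pi}4\Big(\frac\Delta{E_t}\Big)^{3/2}.\tag{7}$$

Then $\sigma_c=\frac32\ln(J/E_t)-\frac32\ln\ln(J/E_t)+O(1)$.

**Theorem 2.** *Let $\tilde t=0$. For each $\varepsilon>0$ there is $E_*>0$ such that, for all $0<E_t<E_*$ and all $\sigma>0$:*

*(i) If $\sigma\le\sigma_c-\varepsilon$, then $m>0$. A central droplet holds a fraction at least $1-\sigma/y_c$ of the atoms, and $m\ge(1-\sigma/y_c)/10$. The temperature is strictly positive if $\sigma>\ln2$.*

*(ii) If $\sigma\ge\sigma_c+\varepsilon$, then $m=0$.*

The proof is in the supplement. Physically, Eq. (7) is the dew point. Each atom of saturated vapor carries entropy $\Delta/T+5/2$, which grows without bound on cooling, so fewer and fewer atoms are needed to hold the total.

Suppressing the hopping is essential. For the untilted Hubbard model at any $U\ge0$, the same expansion gives $C_{nn}\to0$ (see supplement). The cooling by expansion found in Ref. [1] therefore cannot be continued indefinitely without losing the antiferromagnet.

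**Discussion and conclusion:** A harmonic trap by itself places no limit on the entropy compatible with Néel order. When superexchange binds the Mott insulator, the core stays near half-filling while the vapor expands, and no chemical potential needs tuning.

For orientation, take $\Delta\approx1.65J$ [18] and $E_t=0.01J$. Equation (7) gives $\sigma_c\approx7.9$ at $T\approx0.3J$, about twelve times the threshold of Refs. [1,2]. At $\sigma=1$ the fraction $1-\sigma/y_c$ exceeds 80%. These numbers only evaluate the asymptotic formulas, since our proof gives no practical value of $E_*$. The bounds of Theorem 1 hold at every $E_t$.

Two assumptions remain. First, Eq. (2) is a strong-coupling limit, and we do not prove order for Eq. (1) at finite $U/t$. Second, like Ref. [1], we assume that the gas stays in equilibrium. We have not bounded the time this requires, and equilibration with a dilute vapor will be slow. Strict adiabaticity is not needed, however. Entropy produced along the way is harmless as long as the final value stays below $\sigma_c-\varepsilon$.

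---

# Supplemental Information

**Strong-coupling limit:** We use a time-dependent Schrieffer-Wolff transformation [19]. Let $U\to\infty$ at fixed $J$, $\tilde t$ and $F_i/U$, so that each $t_i$ is of order $t=\sqrt{JU}$.

Let $K_{\mathbf a,d}$ be the part of the unmodulated hopping that moves an atom by $\mathbf a=\pm\hat{\mathbf e}_i$ and changes the number of doublons by $d=0,\pm1$. In the frame rotating with the interaction and the tilt, it oscillates at $\omega=\mathbf F\cdot\mathbf a+dU$. These 18 frequencies are distinct and nonzero, so we may write $K_\omega$.

The unitary $\exp(\sum_\omega K_\omega e^{i\omega\tau}/\omega)$ cancels all terms of order $t$. At order $J$ it generates the static term $\sum_{\omega>0}[K_\omega,K_\omega^\dagger]/\omega$, which conserves the doublon number. Without doublons, the static contributions are as follows.

- **Terms with $d=1$.** A doublon created by a hop $\mathbf a$ must be removed by the hop $-\mathbf a$ on the same bond, so there are no three-site terms. Each bond gets $-2t_i^2[(U+F_i)^{-1}+(U-F_i)^{-1}]=-J$ times its singlet projector.
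- **Terms with $d=0$.** Opposite hops on adjacent bonds would fill or empty one site twice, so their products vanish. The same-bond terms $(t_i^2/F_i)(n_{\mathbf r+\hat{\mathbf e}_i}-n_{\mathbf r})$ sum to zero.
- **The modulation.** It is itself of order $J$. Since $2F_i<U$, its only static part is the $d=0$ hopping with amplitude $\eta_it_i$.

Together with the trap, these give Eq. (2). A second unitary removes the oscillating terms of order $J$. The remainder is $O(Jt/U)$ per atom, plus $O(V_t|\mathbf r|t/U)$ from the trap. Both vanish in the limit at fixed atom number and protocol duration.

**Equation of state (proof of Lemma 2):** From here through the proof of Theorem 2, $J=1$ and $\tilde t=0$. The letter $C$ denotes constants. We use Gibbs states on tori of even side $L\to\infty$, at points where the convex function $p(T,\mu,0)$ is differentiable. There $N/L^3\to\rho$ in probability. The estimates extend to one-sided derivatives elsewhere by convexity.

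*Elementary bounds.* Lemma 1, the filled trial state, and the sign of the exchange terms give

$$\max\{\mu+\Delta,\ T\ln(1+2e^{\beta\mu})\}\le p\le T\ln(1+\zeta),\qquad\zeta=2e^{\beta(\mu+\Delta)}.\tag{S1}$$

The occupations commute with $H$ and so have a classical distribution. Filling an empty site multiplies a configuration's weight by at least $2e^{\beta\mu}$. Therefore

$$\rho\ge2e^{\beta\mu}/(1+2e^{\beta\mu}).\tag{S2}$$

The weight factorizes over connected clusters. Hence a set $A$ is a cluster with probability at most $z(A)=e^{\beta\mu|A|}{\rm Tr}_Ae^{-\beta H}$. Lemma 1 gives $z(A)\le\zeta^{|A|}$, and for clusters that wind around the torus its proof gives the same bound with $\Delta+o(1)$ in place of $\Delta$. At most $36^n$ connected $n$-site sets contain the origin.

For a fixed connected set with $|A|\ge2$ we have more:

$$z(A)\le\zeta^{|A|}e^{-\beta(\Delta+1/4)}.\tag{S3}$$

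For $|A|=2,3$, this holds because the energy is at least $1-|A|$ and $\Delta\ge3/2$. For $|A|\ge4$, the isoperimetric inequality gives $B\ge6|A|^{2/3}>15$. Then $B/8\ge2\ge\Delta+1/4$, and Lemma 1 applies.

*Density jump.* Let $\gamma_k=\frac13\sum_i\cos k_i$, and let $\int_k$ be the Brillouin-zone average. Watson's integral is $W=\int_k(1-\gamma_k)^{-1}=1.51638\ldots$

After the sublattice rotation, both $n$ and $S^z$ are real matrices coupled ferromagnetically, with strengths $1/4$ and $1$. All remaining terms are reflection positive, so Gaussian domination [6] applies to both. Since $n$ commutes with $H$, it gives, for real $\psi$ with zero sum,

$$\big\langle e^{\sum\psi_{\mathbf r}n_{\mathbf r}}\big\rangle\le e^{v/2},\qquad v=\frac{2T}{3L^3}\sum_{k\ne0}\frac{|\hat\psi_k|^2}{1-\gamma_k},\tag{S4}$$

where $\hat\psi_k=\sum\psi_{\mathbf r}e^{ik\cdot\mathbf r}$. Expanding to second order and summing over modes yields

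$$\rho(1-\rho)\le2WT/3.$$

At small $T$ the density is thus either $O(T)$ or $1-O(T)$. It follows that $p-\mu/2$ has a unique minimizer $\mu_c(T)$, which separates the two cases. Equation (S1) gives $|\mu_c+\Delta|\le2T\ln3$. Uniqueness then implies that $\mu_c$ is continuous, including at $T=0$.

*Dense phase.* Let $\mu>\mu_c$ and let $\kappa=-\langle S^z_{\mathbf r}S^z_{\mathbf r'}\rangle$ on a bond. By spin symmetry, the exchange energy per site obeys $E_x\ge-9\kappa-3/4$. The entropy per site $s$ is at most $\ln3$, and

$$Ts+\mu\rho-E_x=p\ge\mu+\Delta.$$

Since $\mu\ge-2$ and $1-\rho=O(T)$, we obtain $\kappa\ge1/12-O(T)$.

We now adapt the sum-rule argument of Ref. [7]. Let $g_k$ be the $S^z$ structure factor at momentum $k+(\pi,\pi,\pi)$. Gaussian domination bounds the corresponding Duhamel function by $b_k=T/[6(1-\gamma_k)]$. The double commutator with $H$ has expectation $c_k=12\kappa(1+\gamma_k)$. The Falk-Bruch inequality [6] gives $g_k\le b_k+\frac12\sqrt{\beta b_kc_k}$.

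Insert this into $\kappa=L^{-3}\sum_k\gamma_kg_k$ and drop the terms with $\gamma_k<0$. The $k=0$ term, $\lambda=\lim\langle M^2\rangle/L^6$, then satisfies

$$\lambda\ge\kappa-I\sqrt{\kappa/2}-\frac{WT}6,\qquad I=\int_{\gamma_k>0}\gamma_k\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}.$$

To bound $I$, note that $\gamma_k$ is symmetrically distributed with $\int_k\gamma_k^2=1/6$. Jensen's inequality gives

$$\int_{\gamma_k<0}\frac{1+\gamma_k}{1-\gamma_k}\ge\frac12\,\frac{1-6^{-1/2}}{1+6^{-1/2}}>0.21.$$

The same integral over the whole zone equals $2W-1$. By Cauchy-Schwarz, $I^2\le(2W-1.21)/12<0.39^2$.

The function $\kappa-0.39\sqrt{\kappa/2}$ increases for $\kappa>0.02$. Hence $\lambda\ge0.0037-O(T)>1/300$ at small $T$.

For an SU(2)-invariant Hamiltonian with bounded finite-range terms, the theorem of Koma and Tasaki [14] states that $\partial_hp|_{0^+}\ge\sqrt{3\lambda}$. This exceeds $1/10$. Convexity in $h$ and continuity in $(T,\mu)$ prove (a).

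*Vapor.* Let $\mu<\mu_c$, so that $\zeta\le18$. We claim that the origin lies in a cluster of two or more atoms with probability at most $Ce^{\beta\mu-\beta/4}$.

For a set $A$ of $q$ sites, take $\psi=\mathbf 1_A/q-L^{-3}$ in Eq. (S4). Then $|\hat\psi_k|\le1$ and $\int_k|\hat\psi_k|^2=1/q$. Because $(1-\gamma_k)^{-1}$ is integrable, we can fix $q\ge9$ so that $v\le T/24$ in the limit $L\to\infty$, for every such $A$. There are three kinds of clusters to consider.

- **Sizes $2$ to $q-1$.** There are finitely many shapes, and Eq. (S3) bounds their total probability by $Ce^{\beta\mu-\beta/4}$.
- **Sizes $q$ and above, with $\mu\ge-2$.** One of finitely many connected $q$-site sets containing the origin must be filled. With probability tending to one, $N/L^3\le1/2$, so filling that set forces $\sum\psi_{\mathbf r}n_{\mathbf r}\ge1/2$. By Eq. (S4) and Chernoff's bound, this has probability at most $e^{-1/(8v)}\le e^{-3\beta}\le e^{\beta\mu-\beta}$.
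- **Sizes $q$ and above, with $\mu<-2$.** Now $\zeta\le2e^{-\beta/4}$, so $\sum_{n\ge q}(36\zeta)^n\le C\zeta^9\le Ce^{\beta\mu-\beta/4}$.

This proves the claim, and with Eq. (S2) the bound on $E_x$. An isolated atom has weight $2e^{\beta\mu}$, so the claim and Eq. (S2) also give the formula for $\rho$. Integrating in $\mu$ gives $p$. ∎

**Justification for LDA (proof of Lemma 3):** Fix $T>0$ and cut the lattice into cubes of even side $\ell$. Each bond between cubes lies between $-(n_{\mathbf r}+n_{\mathbf r'})/2$ and $0$. Replacing these bonds by either bound, and the trap by its extreme values on each cube, brackets the grand partition function $\Xi$ between products over cubes.

The logarithm of each factor lies between $0$ and $\ell^3\ln(1+2e^{\beta(\mu_{\rm loc}+C)})$, where $\mu_{\rm loc}$ is the local chemical potential. This bound is summable over the trap. Taking $V_t\to0$ and then $\ell\to\infty$, dominated convergence gives $V_t^{3/2}T\ln\Xi\to P$.

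Next we fix the atom number. The derivative $\partial_\mu P$ is continuous, because $\partial_\mu p$ is monotone and is integrated over the trap. It increases from $0$ to $\infty$. Hence $V_t^{3/2}$ times the atom number concentrates at $\partial_\mu P$. Choose $\mu$ just below the solution of $\partial_\mu P=\nu$. Then some $N'\le N$, with $N'/N$ as close to 1 as desired, has canonical partition function satisfying

$$Z_{N'}e^{\beta\mu N'}\ge\Xi/(2N+2).$$

For $n<N$, at least $N$ of the $2N$ most central sites are empty. Filling one costs at most $CE_t$, so $(n+1)Z_{n+1}\ge Ne^{-C\beta E_t}Z_n$. Together with $Z_Ne^{\beta\mu N}\le\Xi$, this gives

$$f_N(T)\equiv-\frac TN\ln Z_N\ \to\ \max_\mu[\mu-P/\nu].$$

The $f_N$ are concave and nonincreasing, so the convergence is uniform on bounded intervals of $T\ge0$. By the Gibbs variational principle, the isentropic energy per atom is $\max_{T\ge0}[f_N(T)+T\sigma]$.

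Since $p$ is even and convex in $h$, Eq. (S1) bounds $P$ below by a function homogeneous of degree $5/2$ in $(T,\mu)$. That function is positive except on the ray $T=0$, $\mu\le0$. The bracket in Eq. (4) therefore tends to $-\infty$ at infinity, uniformly in $h$, and the maxima converge.

Finally, the isentropic energy per atom is concave in $h$ with slope $-\langle M\rangle/N$. This gives $m=-\mathcal E'(0^+)$. ∎

**Critical entropy (proof of Theorem 2):** Let $(T,\mu)$ maximize Eq. (4) at $h=0$. For $T>0$ it satisfies

$$\nu=\int d^3u\,\rho(\mu-u^2),\qquad\sigma\nu=\int d^3u\,s(\mu-u^2),\tag{S5}$$

where $s(\mu)=\beta(p+E_x-\mu\rho)$. If $P$ has a kink in $T$, then $\sigma\nu$ lies between the one-sided derivatives, and both obey the estimates below.

*Criterion for order.* Suppose that every maximizer has $T<T_0$. The scaled droplet volume $\Omega=\frac{4\pi}3[\mu-\mu_c(T)]_+^{3/2}$ is continuous in $(T,\mu)$. Applying Lemma 2(a) at a maximizer for small $h>0$ gives

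$$\mathcal E(h)\le\mathcal E(0)-h\Omega/(10\nu).$$

As $h\downarrow0$ these points accumulate at a zero-field maximizer. For that maximizer,

$$m\ge\Omega/(10\nu)\ge(1-x)/10,\tag{S6}$$

where $x$ is the fraction of atoms outside the droplet.

*Criterion for disorder.* Suppose that a maximizer has $T>0$ and $36\zeta<1$. In a small field, a cluster $A$ has weight at most $(\zeta e^{\beta h/2})^{|A|}$ and staggered moment at most $\beta h|A|^2/4$. Summing over clusters and integrating over the trap gives $P(T,\mu,h)-P(T,\mu,0)=O(h^2)$. Then $\mathcal E(h)\ge\mathcal E(0)-O(h^2)$, so $m=0$.

Now take any sequence $E_t\to0$, with arbitrary entropies $\sigma$ and corresponding maximizers. Along a subsequence, one of three cases holds.

*Case 1: $T$ stays bounded away from zero.* Equation (S2) gives $\nu\ge C^{-1}T^{3/2}\min(1,e^{\beta\mu})$, so

$$-\beta\mu\ge\tfrac32\ln(1/E_t)-O(1).$$

Since $p\ge0$ and $E_x\ge-\Delta\rho$, we also have $\sigma\ge-\beta(\mu+\Delta)$. Thus $\sigma-\sigma_c\to\infty$ and $\zeta\to0$, so $m=0$.

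*Case 2: $T\to0$ and $\mu\le\mu_c$.* Here $T>0$, because $\nu>0$. Put $y=-\beta\mu$. Lemma 2(b) and Eq. (S5) give

$$\nu=2e^{-y}(\pi T)^{3/2}[1+o(1)],\qquad\sigma=y+\tfrac52+o(1).$$

Substituting $T=|\mu|/y$ and using Eq. (7),

$$y-y_c+\tfrac32\ln(y/y_c)=\tfrac32\ln(|\mu|/\Delta)+o(1).$$

Since $|\mu|\ge\Delta-o(1)$, we get $\sigma\ge\sigma_c-o(1)$. If $\sigma\ge\sigma_c+\varepsilon$, then $|\mu|\ge\Delta e^{2\varepsilon/3-o(1)}$. In that event $\zeta\to0$ and $m=0$.

*Case 3: $T\to0$ and $\mu>\mu_c$.* The droplet has density at least $1/2$, so $\Omega\le2\nu$ and $\mu-\mu_c\le3E_t$.

If $T=0$, then $x=0$. Maximality and Eq. (S1) give $\sigma\nu\le\partial_T^+P\le\nu\ln2$.

If $T>0$, put $y=-\beta\mu_c=\beta\Delta+O(1)$ and $a=\beta(\mu-\mu_c)=O(yE_t)$. By Lemma 2(b), the vapor is distributed in $w=\beta u^2-a>0$ with weight $(w+a)^{1/2}e^{-w}[1+o(1)]$. Integration gives

$$x=(y_c/y)^{3/2}e^{y_c-y}\,\phi(a)\,[1+o(1)],$$

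where $\phi(a)=\frac2{\sqrt\pi}\int_0^\infty(w+a)^{1/2}e^{-w}dw$ lies between $1$ and $1+2\sqrt a$.

Since $x\le1$, we get $y\ge y_c-o(1)$. Since $y_cE_t\to0$, it follows that $(y_c/y)^{3/2}\phi(a)\le1+o(1)$. Therefore

$$y_c-o(1)\le y\le y_c+\ln(1/x)+o(1).\tag{S7}$$

The entropy per vapor atom is $1+y+\langle w\rangle+o(1)$, with $1\le\langle w\rangle\le3/2$. The entropy per droplet atom lies between $0$ and $2\ln3<5/2$. Using Eq. (S7) and $x\ln(1/x)\le1-x$, we obtain

$$xy_c\ \le\ \sigma\ \le\ xy+\tfrac52+o(1)\ \le\ xy_c+(1-x)+\tfrac52+o(1)\ \le\ \sigma_c+o(1).$$

*Conclusion.* If $\sigma\le\sigma_c-\varepsilon$, only Case 3 can occur. For small $E_t$, every maximizer then has $T<T_0$, $\Omega>0$ and $x\le\sigma/y_c$, and Eq. (S6) proves (i). If $\sigma\ge\sigma_c+\varepsilon$, only Cases 1 and 2 can occur, which proves (ii). The sequence was arbitrary, so $E_*$ does not depend on $\sigma$. ∎

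**Expansion without the tilt:** Consider Eq. (1) with $\mathbf F=0$, $\eta_i=0$, $t_i=t$ and $U\ge0$. For a trial state, choose $N$ of the $\lceil e^\sigma\rceil N$ most central cubes of side $\ell$ at random. Put one atom in the lowest orbital of each. The entropy is at least $\sigma N$, and the energy per atom is

$$-6t+O(t/\ell^2)+O(E_t\ell^2e^{2\sigma/3}).$$

At fixed $\sigma$, the isentropic energy per atom therefore tends to the band bottom $-6t$ as $E_t\to0$. The interaction and trap are nonnegative. So for every $k_0>0$, the fraction $f$ of atoms with $|k|>k_0$ tends to zero.

Split $c_{\mathbf r\alpha}$ into its parts with $|k|\le k_0$ and $|k|>k_0$. By the anticommutation relations, the first part has norm at most $Ck_0^{3/2}$. Applying this to one factor of $c_{\mathbf r\alpha}c_{\mathbf r'\alpha'}$ gives

$$\frac1N\sum_{\langle\mathbf{rr}'\rangle}\langle n_{\mathbf r}n_{\mathbf r'}\rangle\le C(k_0^3+f).$$

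Since $|\langle\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}\rangle|\le\frac34\langle n_{\mathbf r}n_{\mathbf r'}\rangle$ and $k_0$ is arbitrary, $C_{nn}\to0$ uniformly in $U$. ∎
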